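\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\mb}{\mathbb}
\newcommand{\on}{\operatorname}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Relative discrepancy and the denominators of degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\on{bs}(k)$ be the number of $k$-uniform hypergraphs of moderate density on $n$ vertices needed to force a pair of relative discrepancy $\Omega(n^{(k+1)/2})$. It is expected that $\on{bs}(k)=O(1)$. The known approach passes through the conjecture of von zur Gathen and Roche on the degree of symmetric Boolean functions, and at present it gives $k^{1/3+o(1)}$.

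We give an approach that avoids this conjecture when the degrees are fractions with small denominators. If, for every $j$, the degree density of a typical $(k-j)$-set is close to a multiple of $t^{-j}$, then $O(\log k\log kt)$ hypergraphs suffice. For blow-ups with $t$ equal parts, and for blow-ups with two parts of any sizes, the number needed is bounded independently of $k$. The last statement rests on an uncertainty principle: apart from constants and parities, every symmetric Boolean function of $k$ variables has Fourier weight on $\Omega(k)$ levels, for every bias. Without the density assumption no bound independent of $k$ exists. The problem for arbitrary hypergraphs of moderate density remains open.
\end{abstract}
\maketitle

\section{Introduction}

The edges of a hypergraph cannot be spread perfectly evenly. Erd\H{o}s and Spencer \cite{ES71} showed that a $k$-uniform hypergraph (a \emph{$k$-graph}) of density $1/2$ on $n$ vertices has a vertex subset whose edge count is $\Omega_k(n^{(k+1)/2})$ away from its expected value. Bollob\'as and Scott \cite{BS11} posed the same question for two hypergraphs at once. If $G$ and $H$ are $k$-graphs on $[n]$ with densities $\rho$ and $\rho'$, their \emph{relative discrepancy} is
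\[
\on{disc}(G,H)=\max_{\pi\in\on{Sym}(n)}\Big||E(\pi G)\cap E(H)|-\rho\rho'\binom nk\Big|.
\]
Two graphs of moderate density always have relative discrepancy $\Omega(n^{3/2})$ \cite{BS11}, but two $3$-graphs may have relative discrepancy zero \cite{BS15}. Among any $k+1$ such $k$-graphs some pair reaches $\Omega(n^{(k+1)/2})$, and the number $k+1$ is optimal if edges may carry weights \cite{BS15}.

Luong-Le, Tran and Yang \cite{LTY25} showed that far fewer unweighted hypergraphs are needed. Write $\on{bs}(k)$ for the least $m$ such that, among any $m$ $k$-graphs on $n$ vertices with densities in $(\gamma,1-\gamma)$, two have relative discrepancy $\Omega_{k,\gamma}(n^{(k+1)/2})$. They proved that
\[
3\le \on{bs}(k)\le g(k)+2\qquad (k\ge3),
\]
where $g(k)$ is the largest amount by which the degree of a nonconstant symmetric Boolean function of at most $k$ variables falls short of its number of variables. Von zur Gathen and Roche \cite{GR97} conjectured that $g(k)\le 3$, which would give $\on{bs}(k)=O(1)$. Known bounds on prime gaps give $g(k)=O(k^{0.525})$, and Cram\'er's conjecture would give $O(\log^2k)$. Recently Sun and Wang \cite{SW26} proved that $g(k)=O(k^{1/3}\log^{2/3}k)$, and the same bound follows for $\on{bs}(k)$.

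This paper obtains polylogarithmic and constant bounds with no information on $g(k)$, at the price of a hypothesis on degrees. For a set $S$ of at most $k$ vertices, the \emph{degree density} $d(S)$ is the proportion of the $k$-sets containing $S$ that are edges.

\begin{definition}\label{def:rational}
Let $t\ge2$ be an integer. A $k$-graph is \emph{$(t,\eta)$-rational} if, for each $0\le j\le k$, all but an $\eta$-fraction of the $(k-j)$-sets $S$ have $d(S)$ within $\eta$ of an integer multiple of $t^{-j}$.
\end{definition}

We call a $k$-graph a \emph{$t$-part pattern} if its vertex set has a partition $V_1\cup\dots\cup V_t$ such that whether $R$ is an edge depends only on its \emph{type} $(|R\cap V_1|,\dots,|R\cap V_t|)$. It is \emph{balanced} if the part sizes differ by at most one. Balanced $t$-part patterns are $(t,o(1))$-rational, and so are $(k-1)$-designs whose density tends to a multiple of $1/t$. The pair of zero discrepancy constructed in \cite{LTY25} consists of a design and a balanced pattern. Logarithms are to base $2$ throughout.

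\begin{theorem}\label{thm:main}
For all $k,t\ge2$ and $\gamma>0$ there are $\eta,c>0$ such that the following holds for large $n$. Among any
\[
m>72\log k\,\log(2kt)
\]
$(t,\eta)$-rational $k$-graphs on $n$ vertices with densities in $(\gamma,1-\gamma)$, two have relative discrepancy at least $cn^{(k+1)/2}$.
\end{theorem}

For $t=k^{O(1)}$ this is the bound $O(\log^2k)$ that \cite{LTY25} would give under Cram\'er's conjecture. For patterns we obtain the conjectured constant bound.

\begin{theorem}\label{thm:patterns}
There are an absolute constant $C$, and constants $C(t)$ depending only on $t\ge 2$, such that for all $k\ge2$ and $\gamma>0$ each of the following collections of $n$-vertex $k$-graphs with densities in $(\gamma,1-\gamma)$ contains a pair of relative discrepancy $\Omega(n^{(k+1)/2})$:
\begin{itemize}
\item[\rm(i)] any $C(t)$ balanced $t$-part patterns;
\item[\rm(ii)] any $C$ two-part patterns, with parts of arbitrary sizes.
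\end{itemize}
The implied constant may depend on $k$, $t$ and $\gamma$.
\end{theorem}

Two-part patterns are exactly where $g(k)$ enters the argument of \cite{LTY25}. Part (ii) comes from a statement about Boolean functions. For $\mu\in(0,1)$, a symmetric function $f\colon\{0,1\}^k\to\{0,1\}$ has a unique $\mu$-biased Fourier expansion
\begin{equation}\label{eq:fourier}
f(\xi)=\sum_{S\subseteq[k]}\hat f_{|S|}\prod_{i\in S}(\xi_i-\mu).
\end{equation}

\begin{theorem}\label{thm:uncertainty}
There is an absolute constant $c_0>0$ with the following property. If $f$ is symmetric and nonconstant, then $\hat f_r\ne0$ for at least $c_0k$ values of $r\in[k]$, unless $\mu=1/2$ and $f$ is parity or its negation.
\end{theorem}

Earlier work on these coefficients locates the highest nonzero level \cite{GR97,SW26} or the lowest \cite{KMM05,ST14}. Finally, a bound independent of $k$ does require the assumption on densities.

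\begin{proposition}\label{prop:sparse}
For every $k\ge2$ and all large $n$ there are $\lfloor\log k\rfloor+1$ $k$-graphs on $[n]$, none of them empty or complete, every two of which have relative discrepancy zero.
\end{proposition}

We stress that we do not prove $\on{bs}(k)=O(1)$, nor do we improve the bound $k^{1/3+o(1)}$ for arbitrary hypergraphs. Theorem~\ref{thm:main} does show that a family of $m$ hypergraphs of moderate density with small pairwise discrepancies cannot be $(t,o(1))$-rational unless $2kt\ge 2^{m/(72\log k)}$.

\subsection{Proof overview}
Each hypergraph has a set $L\subseteq[k]$ of levels on which it carries weight. By a theorem of Bollob\'as and Scott, hypergraphs of small relative discrepancy have disjoint level sets. The proof in \cite{LTY25} shows that $L$ contains one of the top $g(k)+1$ levels. We show instead that $L$ is large: if $r\in L$, then $|L|$ is at least about $\min\{r,k-r\}/\log(kt)$. Few disjoint sets can all have this property.

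As in \cite{LTY25}, we first pass to a multipartite pattern, but we record the degree densities of all its small sets as well as its edges. If $L$ is small, a short product of difference operators isolates level $r$. This device goes back to Lloyd's theorem and the work of Delsarte \cite{Del73}. It shows that a suitable extremal coefficient on level $r$ is a nonzero fraction with a small denominator. An interpolation argument shows that the same coefficient is exponentially small in $\min\{r,k-r\}$, and the two estimates are incompatible. The bound on the denominator is the step at which rationality is essential.

For Theorem~\ref{thm:patterns} we must also exclude level sets that lie close to $0$ and $k$. With two parts this is a count of real zeros. With $t$ parts we reduce modulo primes, following the dilation method used by Kari and Szabados \cite{KS20}. Taking $t$ primes from an interval of bounded length, which Maynard's work \cite{May16} allows, we obtain a relation of bounded order. This forces a level within a bounded distance of $k$.

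\subsection{Notation and organisation}
For vectors $x,y$ of nonnegative integers, put $|x|=\sum_i x_i$ and $\binom xy=\prod_i\binom{x_i}{y_i}$. Let $e_i$ be the $i$th unit vector, let $X^q_j=\{x\in\mb Z_{\ge0}^q:|x|=j\}$, and let $X^q_{\le k}=X^q_0\cup\dots\cup X^q_k$. We write $v_p$ for the $p$-adic valuation and $w(r)=\min\{r,k-r\}$.

Section~\ref{sec:levels} introduces level sets and proves the main estimate. Section~\ref{sec:patterns} finds patterns inside rational hypergraphs and studies their level sets; it contains the proof of Theorem~\ref{thm:uncertainty}. The remaining results are proved in Section~\ref{sec:completion}.

\section{The level sets}\label{sec:levels}

For a $k$-graph $G$, a set $S$ of at most $k$ vertices and $r\in[k]$, define
\[
h_G(S)=\sum_{T\subseteq S}(-1)^{|S\setminus T|}d(T),\qquad \sigma_r(G)=\mb E_{|S|=r}\,|h_G(S)|.
\]
By M\"obius inversion, $d(S)=\sum_{T\subseteq S}h_G(T)$. This is an approximate form of the Hoeffding decomposition of the indicator $\mathbf 1_G$.

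\begin{definition}
A \emph{convergent sequence} $\mathbf G$ is a sequence of $k$-graphs whose orders tend to infinity, whose densities lie in a fixed interval $(\gamma,1-\gamma)$ with $\gamma>0$, and along which every $\sigma_r$ converges. Its \emph{level set} is $L(\mathbf G)=\{r\in[k]:\lim\sigma_r>0\}$.
\end{definition}

\begin{lemma}\label{lem:disjoint}
Let $\mathbf G$ and $\mathbf H$ be convergent sequences whose corresponding terms have the same order $n$. Then $L(\mathbf G)\neq\emptyset$. If corresponding terms have relative discrepancy $o(n^{(k+1)/2})$, then $L(\mathbf G)\cap L(\mathbf H)=\emptyset$.
\end{lemma}

Level sets will be studied through the following finite objects.

\begin{definition}\label{def:profile}
A \emph{$t$-profile} is a function $u\colon X^q_{\le k}\to[0,1]$, for some $q\ge1$, such that $u(x)\in t^{|x|-k}\mb Z$ for all $x$. It has a unique expansion
\[
u(x)=\sum_{|y|\le k}h(y)\binom xy,\qquad h(y)=\sum_{x\le y}(-1)^{|y|-|x|}\binom yx u(x)\in\mb Z[1/t].
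\]
Its \emph{level set} is $L(u)=\{|y|:y\ne0,\ h(y)\ne0\}$.
\end{definition}

Our main estimate does not depend on $q$.

\begin{proposition}\label{prop:key}
Let $u$ be a $t$-profile with $|L(u)|=\ell$, and let $r\in L(u)$. Then
\begin{itemize}
\item[\rm(i)] $w(r)\le 6\ell\log(2kt)+6\log k\log t$;
\item[\rm(ii)] $w(r)\le 30\,\ell\log(4k/\ell)\log t$.
\end{itemize}
\end{proposition}

\subsection{Disjointness}
Bollob\'as and Scott attach to $G$ the numbers
\[
W_r(G)=\mb E\,\big|\mb E_R\,(-1)^{|R\cap\{b_1,\dots,b_r\}|}\mathbf 1_G(R)\big|\qquad(r\in[k]).
\]
The outer mean is over distinct vertices $a_1,b_1,\dots,a_r,b_r$, and $R$ is a uniform $k$-set containing exactly one vertex from each pair $\{a_i,b_i\}$. (Their normalisation differs by the factor $2^r$.) By \cite[Theorem 3]{BS15}, there is $c_k>0$ such that for $n\ge 2k$,
\begin{equation}\label{eq:BS}
\on{disc}(G,H)\ge c_k\,n^{(k+1)/2}\max_{r\in[k]}W_r(G)W_r(H).
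\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:disjoint}]
If $G$ has density $\rho$, then $\mathbf 1_G(R)-\rho=\sum_{\emptyset\ne S\subseteq R}h_G(S)$. Hence $2\rho(1-\rho)\le\sum_r\binom kr\sigma_r(G)$, which proves the first assertion.

By \eqref{eq:BS}, the second follows once we show that $\sigma_r(G)\le2^rW_r(G)+O_k(1/n)$. For $I\subseteq[r]$ let $S_I=\{a_i:i\notin I\}\cup\{b_i:i\in I\}$. A random $k$-set containing $S_I$ avoids the other $r$ chosen vertices with probability $1-O_k(1/n)$. Therefore
\[
2^r\,\mb E_R\,(-1)^{|R\cap\{b_1,\dots,b_r\}|}\mathbf 1_G(R)=\sum_{I\subseteq[r]}(-1)^{|I|}d(S_I)+O_k(1/n).
\]
Fix the $a_i$ and average over the $b_i$. The mean of $d(S_I)$ is $d(\{a_i:i\notin I\})+O_k(1/n)$, so the mean of the right side is $h_G(\{a_1,\dots,a_r\})+O_k(1/n)$. Now take absolute values and average over the $a_i$.
\end{proof}

\subsection{The main estimate}
Proposition~\ref{prop:key} follows from two lemmas. The first isolates one level.

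\begin{lemma}\label{lem:isolate}
Let $u$ be a $t$-profile with $|L(u)|=\ell$, let $r\in L(u)$, and put
\[
\phi(x)=\sum_{|y|=r}h(y)\binom xy,\qquad \Delta=\prod_{s\in(L(u)\cup\{0\})\setminus\{r\}}(r-s).
\]
Then $|\Delta\phi(x)|\le(2k)^\ell$ whenever $|x|\le k$, and $t^\ell\Delta\phi(x)\in\mb Z$ whenever $|x|=k$.
\end{lemma}

The second finds a coefficient that is small and can also be read off from a single value of $\phi$.

\begin{lemma}\label{lem:extremal}
Let $r\in[k]$, and let $\phi(x)=\sum_{|y|=r}h(y)\binom xy$ with real coefficients, not all zero. There is $y\in X^q_r$ with $h(y)\ne0$ such that
\begin{itemize}
\item[\rm(i)] $\phi(x)=\binom a{k-r}h(y)$ for some $x\in X^q_k$ and some integer $a\in[k-r,k]$;
\item[\rm(ii)] $|h(y)|\le2^{-w(r)/6}\max_{|x|\le k}|\phi(x)|$.
\end{itemize}
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:key} assuming Lemmas~\ref{lem:isolate} and~\ref{lem:extremal}]
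Take $\phi$ and $\Delta$ from Lemma~\ref{lem:isolate}, and $y$ and $B=\binom a{k-r}$ from Lemma~\ref{lem:extremal}. For a nonzero integer $N$ write $N_t=\prod_{p\mid t}p^{v_p(N)}$.

The number $t^\ell\Delta B\,h(y)$ is an integer, and $h(y)$ is a nonzero element of $\mb Z[1/t]$. Hence $|h(y)|\ge1/(t^\ell\Delta_tB_t)$. By Kummer's theorem, every prime power dividing $B$ is at most $k$. Since $t$ has at most $\log t$ prime factors, $B_t\le k^{\log t}$. On the other hand, $|h(y)|\le2^{-w(r)/6}(2k)^\ell/|\Delta|$. Comparing the two bounds gives
\begin{equation}\label{eq:compare}
2^{w(r)/6}\le(2kt)^\ell\,k^{\log t}\,\frac{\Delta_t}{|\Delta|}.
\end{equation}
As $\Delta_t\le|\Delta|$, this proves (i).

For (ii), put $E=\ell\log(4k/\ell)$. This expression increases with $\ell$ on $[1,k]$, so $E\ge\log k$; also $E\ge2\ell$. Lemma~\ref{lem:delta} gives $\Delta_t\le t^E$ and $(2k)^\ell/|\Delta|\le(4ek/\ell)^\ell\le2^{2E}$. Moreover $t^\ell\le t^E$ and $k^{\log t}=t^{\log k}\le t^E$. So the right side of \eqref{eq:compare} is at most $2^{2E}t^{3E}\le t^{5E}$, and (ii) follows.
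\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:isolate}]
For a function $\psi$ on $X^q_{\le k}$ define
\[
(\mathcal N\psi)(x)=\sum_{i\,:\,x_i>0}x_i\big(\psi(x)-\psi(x-e_i)\big).
\]
The identity $z\binom{z-1}{j-1}=j\binom zj$ shows that $\mathcal N\binom xy=|y|\binom xy$. Consequently
\[
\Delta\phi=\prod_{s\in(L(u)\cup\{0\})\setminus\{r\}}(\mathcal N-s)\,u,
\]
and the product has $\ell$ factors. Now
\[
((\mathcal N-s)\psi)(x)=(|x|-s)\psi(x)-\sum_{i\,:\,x_i>0}x_i\psi(x-e_i).
\]
So each factor multiplies the supremum norm by at most $2k$. Also $\Delta\phi(x)$ is an integer combination of values $u(x')$ with $|x'|\ge|x|-\ell$. When $|x|=k$, these values lie in $t^{-\ell}\mb Z$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:extremal}]
Among all vectors in the support of $h$ and all orderings of the coordinates, choose those giving the lexicographically largest vector $y$, and relabel the coordinates accordingly. Then $y_1\ge y_2\ge\cdots$, and every $y'$ in the support is lexicographically at most $y$.

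Let $x=y+(k-r)e_1$. A vector $y'$ of the support that contributes to $\phi(x)$ has $y'_i\le y_i$ for $i\ge2$, and $y_1'\le y_1$ by maximality. Since $|y'|=|y|$, it equals $y$. Thus
\begin{equation}\label{eq:vertex}
\phi(x)=\binom{y_1+k-r}{k-r}h(y),
\end{equation}
which is (i).

Write $w=w(r)$. If $y_1\ge w/6$, the binomial coefficient in \eqref{eq:vertex} is at least $2^{\min\{y_1,k-r\}}\ge2^{w/6}$, and (ii) follows. Otherwise every $y_i$ is less than $w/6$. As $|y|=r\ge w$, there is $j$ such that $s=y_1+\dots+y_j$ satisfies $w/6\le s<w/3$. Let $\nabla_i$ be the forward difference with step $4$ in coordinate $i$. We claim that
\begin{equation}\label{eq:step4}
\big(\nabla_1^{y_1}\cdots\nabla_j^{y_j}\phi\big)(0,\dots,0,y_{j+1},\dots,y_q)=4^sh(y).
\end{equation}
Indeed, a vector $y'$ of the support contributes only if $y_i'\ge y_i$ for $i\le j$ and $y_i'\le y_i$ for $i>j$. By maximality the first $j$ inequalities are equalities, and then $|y'|=|y|$ gives $y'=y$. Since $\nabla^a\binom za=4^a$, the claim follows.

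The left side of \eqref{eq:step4} is a signed sum of $2^s$ values of $\phi$, taken at points $x$ with $|x|\le r+3s\le r+w\le k$. Hence $|h(y)|\le2^{-s}\max_{|x|\le k}|\phi(x)|$, and (ii) follows.
\end{proof}

\section{Patterns and their levels}\label{sec:patterns}

This section has two main results. The first connects rational hypergraphs to profiles.

\begin{proposition}\label{prop:find}
Let $\mathbf G$ be a convergent sequence of $(t,o(1))$-rational $k$-graphs, and let $r\in L(\mathbf G)$. There is a $t$-profile $u$ with $r\in L(u)\subseteq L(\mathbf G)$.
\end{proposition}

For the second, let $\tau_c$ be the shift $(\tau_c\psi)(x)=\psi(x+e_c)$. It takes functions on $X^q_j$ to functions on $X^q_{j-1}$, and the shifts commute. A $t$-part pattern is described by a function $f\colon X^t_k\to\{0,1\}$. We associate with $f$ the $t$-profile
\[
u_f(x)=t^{-j}\big((\tau_1+\dots+\tau_t)^jf\big)(x),\qquad j=k-|x|.
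\]

\begin{proposition}\label{prop:equal}
For every $t\ge2$ there are $\eps>0$ and integers $\Gamma,k_0$ such that the following holds for $k\ge k_0$. If $f\colon X^t_k\to\{0,1\}$ is nonconstant, then $|L(u_f)|\ge\eps k$ or $\max L(u_f)>k-\Gamma$.
\end{proposition}

\subsection{Finding a profile}

\begin{proof}[Proof of Proposition~\ref{prop:find}]
Consider a term $G$ of the sequence, of order $n$. For $|S|\le k$ let $u(S)$ be a multiple of $t^{|S|-k}$ nearest to $d(S)$; note that $u(S)\in[0,1]$. Put $\tilde h(S)=\sum_{T\subseteq S}(-1)^{|S\setminus T|}u(T)$. Then $\tilde h(S)\in t^{-k}\mb Z$ and $|\tilde h(S)|\le2^k$. By Definition~\ref{def:rational}, for each $j$ we have $\mb E_{|S|=j}|u(S)-d(S)|=o(1)$, and hence $\mb E_{|S|=j}|\tilde h(S)-h_G(S)|=o(1)$.

Call $S$ \emph{bad} if $|S|\in[k]\setminus L(\mathbf G)$ and $\tilde h(S)\ne0$. Nonzero values of $\tilde h$ have modulus at least $t^{-k}$, so there are $o(n^j)$ bad sets of each size $j$. In contrast, the $r$-sets with $\tilde h\neq0$ form an $r$-graph with $\Omega(n^r)$ edges. Let $M$ be large in terms of $k$ and $t$. By the theorem of Erd\H{o}s \cite{Erd64} and supersaturation \cite{ES83}, this $r$-graph contains $\Omega(n^{rM})$ complete $r$-partite $r$-graphs with parts of size $M$. Only $o(n^{rM})$ of them have a bad set among their vertices. Fix one that has none.

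The function $u$ takes at most $t^k+1$ values. Apply the product Ramsey theorem \cite[Section 5.1]{GRS90} once for each type in $X^r_{\le k}$. This shrinks the parts to sets $V_1,\dots,V_r$ of size $k$ such that, for $S\subseteq V_1\cup\dots\cup V_r$ with $|S|\le k$, the value $u(S)$ depends only on the type of $S$. So $u$ defines a $t$-profile on $X^r_{\le k}$, whose coefficient $h(y)$ equals $\tilde h(S)$ for any $S$ of type $y$. We have $h(1,\dots,1)\ne0$. Since there are no bad sets, $L(u)\subseteq L(\mathbf G)$.
\end{proof}

\subsection{Equal parts}
We use the following consequence of \cite[Theorem 3.2]{May16}.

\begin{lemma}[\cite{May16}]\label{lem:maynard}
For every $t$ there is an integer $D$ such that, for all large $z$, the interval $[z,3z]$ contains primes $p_1<\dots<p_t$ with $p_t-p_1\le D$.
\end{lemma}

\begin{fact}\label{fact:grid}
Over a field of characteristic zero or greater than $e$, a polynomial of degree at most $e$ that vanishes on $X^q_{\le e}$ is zero.
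\end{fact}

To see this, expand the polynomial in the basis $\binom xy$ and evaluate it at a minimal $y$ with nonzero coefficient.

A nonzero real function $\psi$ on $X^q_j$ agrees with a unique polynomial of degree at most $j$ in $x_1,\dots,x_{q-1}$. Define its \emph{deficit} $\delta(\psi)$ to be $j$ minus the degree of this polynomial. On these polynomials $\tau_q$ acts as the identity, and $\tau_c$ translates $x_c$ for $c<q$. This gives two properties.
\begin{itemize}
\item[(P1)] If $(\tau_a-\tau_b)\psi\ne0$, then $\delta((\tau_a-\tau_b)\psi)\ge\delta(\psi)$. Indeed, both $j$ and the degree drop, the former by exactly one.
\item[(P2)] If $Q$ is a homogeneous polynomial of degree $e\le\delta(\psi)$ with $Q(1,\dots,1)\ne0$, then $Q(\tau_1,\dots,\tau_q)\psi\ne0$. Indeed, $Q(\tau)$ multiplies the top homogeneous part by $Q(1,\dots,1)$. The result is a nonzero polynomial of degree at most $j-e$, and Fact~\ref{fact:grid} applies.
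\end{itemize}

The next lemma turns several relations of large order into a bound on the deficit.

\begin{lemma}\label{lem:schur}
Let $p_1<\dots<p_t$ be positive integers with $p_t-p_1\le D$. Let $1\le q\le t$, let $n_1,\dots,n_q>0$, and let $j\ge tp_1+tD+q^3$. If a nonzero real function $\psi$ on $X^q_j$ satisfies
\begin{equation}\label{eq:relations}
\sum_{c=1}^qn_c\tau_c^{p_i}\psi=0\qquad\text{for all }i\in[t],
\end{equation}
then $\delta(\psi)<tD$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:equal} assuming Lemma~\ref{lem:schur}]
Put $K=k/(8t(t+1))$. Choose $\eps\in(0,1)$ with $30\eps\log(4/\eps)\log t\le1/(8t(t+1))$, and suppose that $|L(u_f)|<\eps k$. Proposition~\ref{prop:key}(ii) gives
\[
L(u_f)\subseteq[1,K]\cup[k-K,k].
\]
For large $k$, Lemma~\ref{lem:maynard} provides primes $p_1<\dots<p_t$ in $[k/6t,\,k/2t]$ with $p_t-p_1\le D$, all greater than $t$. Let $p$ be one of them. We claim that
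\[
F=(\tau_1^p+\dots+\tau_t^p)f
\]
is constant on $X^t_{k-p}$.

Modulo $p$ we have $F\equiv(\tau_1+\dots+\tau_t)^pf=t^pu_f$. Since $k-p<k-K$, only coefficients with $|y|\le K$ contribute to $u_f$ on $X^t_{k-p}$. They lie in $\mb Z[1/t]$, and $p>\max\{t,K\}$. So $F$ is congruent to a polynomial $\Theta\in\mb F_p[x_1,\dots,x_{t-1}]$ of degree at most $K$. As $F$ takes values in $\{0,\dots,t\}$, the product $\prod_{i=0}^t(\Theta-i)$ vanishes on $X^{t-1}_{\le k-p}$. Its degree is at most $k/8t$, which is less than both $p$ and $k-p$. By Fact~\ref{fact:grid} the product is zero, so $\Theta$ is constant. Since $p>t$, the claim follows.

As $f$ is nonconstant, $\psi=(\tau_a-\tau_b)f$ is nonzero for some $a,b$. By the claim, $\psi$ satisfies \eqref{eq:relations} with $q=t$ and all $n_c=1$. For large $k$ we have $k-1\ge tp_1+tD+t^3$. So (P1) and Lemma~\ref{lem:schur} give $\delta(f)\le\delta(\psi)<tD$. The degree of $f$ is at most $\max L(u_f)$, so the proposition holds with $\Gamma=tD$.
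\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:schur}]
We use induction on $q$. For $q=1$, the relations \eqref{eq:relations} force $\psi=0$, so there is nothing to prove. Let $q\ge2$, and suppose that $\delta(\psi)\ge tD$. Consider
\[
A=\det\big(\tau_c^{\,p_i-p_1}\big)_{i,c\in[q]},
\]
a homogeneous polynomial in the shifts of some degree $e\le tD$. Multiplying the first $q$ relations by the adjugate matrix gives $n_c\tau_c^{p_1}A\psi=0$ for every $c$. Hence $A\psi$ vanishes at each point of $X^q_{j-e}$ having a coordinate at least $p_1$. Since $j-e\ge qp_1$, every point has such a coordinate, and so $A\psi=0$.

By the bialternant formula, $A=\pm QV$. Here $V=\prod_{a<b}(\tau_a-\tau_b)$, and $Q$ is a Schur polynomial, which is nonzero and has nonnegative coefficients. If $V\psi$ were nonzero, then (P1) and (P2) would give $QV\psi\ne0$. Thus $V\psi=0$.

Apply the factors of $V$ to $\psi$ one at a time, and let $\psi'$ be the last nonzero function obtained. It is defined on $X^q_{j'}$ with $j'\ge j-q^2$, satisfies \eqref{eq:relations}, and has deficit at least $tD$. It is also annihilated by some $\tau_a-\tau_b$, so it depends on $x_a$ and $x_b$ only through their sum. Restricting to $x_b=0$ therefore gives a nonzero function on $X^{q-1}_{j'}$ of deficit at least $tD$. This function satisfies \eqref{eq:relations} with $n_a+n_b$ in place of $n_a$. As $q^3-q^2\ge(q-1)^3$, this contradicts the induction hypothesis.
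\end{proof}

\subsection{Two parts}
Here the proportion $\mu$ need not be rational, but a sparse expansion forces it to be. We use a theorem of Lakshman and Saunders.

\begin{lemma}[\cite{LS96}]\label{lem:LS}
For a complex polynomial $P$ of degree $d\ge1$, there is at most one $\mu\in\mb C$ such that the expansion of $P$ in powers of $z-\mu$ has at most $(d+1)/2$ nonzero terms.
\end{lemma}

Let $f$ be as in \eqref{eq:fourier}, and let $\alpha_j$ be its value on inputs of weight $j$. For $x\in X^2_{\le k}$, let $u_{f,\mu}(x)$ be the mean of $f$ when $x_1$ variables are set to $1$, another $x_2$ are set to $0$, and the rest are independent with mean $\mu$. By \eqref{eq:fourier},
\begin{equation}\label{eq:twopart}
u_{f,\mu}(x)=\sum_{|y|\le k}h(y)\binom xy,\qquad h(y)=\hat f_{|y|}(1-\mu)^{y_1}(-\mu)^{y_2}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:uncertainty}]
Let $L=\{r\in[k]:\hat f_r\ne0\}$ and $\ell=|L|\ge 1$. Suppose that $\ell<c_0k$, where $c_0$ is sufficiently small. Then $k>20$, and $E=\ell\log(4k/\ell)$ is as small a fraction of $k$ as we wish.

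Let $d=\max L$. The sequence $\alpha_j$ is interpolated by a nonconstant polynomial of degree at most $d$ and takes some value at least $(k+1)/2$ times. So $d\ge k/2$. Consider
\[
P(z)=\sum_{j=0}^k\binom kj\alpha_jz^j(1-z)^{k-j}=\sum_{r=0}^k\binom kr\hat f_r(z-\mu)^r\in\mb Z[z].
\]
It has degree $d$, and its leading coefficient $b=\binom kd\hat f_d$ is a nonzero integer with $|b|\le3^k$.

\emph{The bias is rational.} Some $r\in[d-1]$ lies outside $L$, so $\mu$ is a root of the nonzero integer polynomial $P^{(r)}$. Thus $\mu$ is algebraic. The expansion of $P$ about each conjugate of $\mu$ has at most $\ell+1\le(d+1)/2$ terms. By Lemma~\ref{lem:LS}, $\mu$ is its only conjugate. Write $\mu=a/t$ in lowest terms, with $t\ge2$. Then $u_{f,\mu}$ is a $t$-profile, and its level set is $L$ by \eqref{eq:twopart}.

\emph{Its denominator is bounded.} Apply Lemma~\ref{lem:isolate} with $r=d$ at the point $(k,0)$, where $\phi(k,0)=b(t-a)^d/t^d$. It shows that $t^{d-\ell}$ divides $\Delta b$. By Lemma~\ref{lem:delta}, every prime $p\mid t$ then satisfies $v_p(b)\ge(d-\ell-E)v_p(t)$. We may assume that $\ell+E\le k/4$, so $t^{k/4}\le|b|\le3^k$ and $t\le81$. For small $c_0$, Proposition~\ref{prop:key}(ii) now gives
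\[
L\subseteq[1,K]\cup[k-K,k],\qquad K=k/10.
\]

\emph{The function is a parity.} Let $\theta=(1-\mu)/\mu$, and let $\xi$ have weight $j$. The sum $\sum_{|S|=r}\prod_{i\in S}(\xi_i-\mu)$ is a polynomial in $j$ of degree at most $r$. It is also the product of
\[
\prod_{i=1}^k(\xi_i-\mu)=(-\mu)^k(-\theta)^j\qquad\text{and}\qquad\sum_{|S|=k-r}\ \prod_{i\in S}(\xi_i-\mu)^{-1}.
\]
The last sum is a polynomial in $j$ of degree at most $k-r$, because $(\xi_i-\mu)^{-1}$ is affine on $\{0,1\}$. Hence $\alpha_j=P_1(j)+(-\theta)^jP_2(j)$ for real polynomials $P_1,P_2$ of degree at most $K$.

By Rolle's theorem, each of the functions $P_1(z)\pm\theta^zP_2(z)$ is constant or takes every value at most $2K+1$ times. One of them agrees with $\alpha$ at the even points of $[0,k]$, and the other at the odd points. So each takes some value at least $k/4>2K+1$ times, and both are constant. Thus $f$ is parity or its negation. In that case $\hat f_r=\pm2^{r-1}(1-2\mu)^{k-r}$ for $r\in[k]$, and $\ell<k$ forces $\mu=1/2$.
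\end{proof}

\section{Completion of the proofs}\label{sec:completion}

\subsection{Families with zero discrepancy}
A family of sets is an \emph{$s$-design} if all $s$-subsets of $[n]$ lie in the same number of its members. We use two forms of the existence theorem for designs \cite{Kee14,GKLO23}. In both, $n$ is large in terms of the other parameters, and $r\ge2$.
\begin{itemize}
\item[(D1)] If $r-i$ divides $\lambda\binom{n-i}{r-1-i}$ for $0\le i<r$, then some $r$-graph on $[n]$ has all its $(r-1)$-degrees equal to $\lambda$.
\item[(D2)] Let $b>r$, and let $J$ be an $r$-graph on $[n]$ whose complement has $(r-1)$-degrees at most $\lambda$. If $\binom{b-i}{r-i}$ divides the degree of every $i$-set for $0\le i<r$, then $J$ decomposes into cliques on $b$ vertices.
\end{itemize}
The construction extends the use of designs in \cite{BS15,LTY25}.

\begin{proof}[Proof of Proposition~\ref{prop:sparse}]
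For $0\le i\le\log k$ put $b_i=k+1-2^i$ and $r_i=k+2-2^{i+1}$. Then $b_i\ge1$ and $r_i-1=b_{i+1}$. We construct a family $\mathcal B_i$ of $b_i$-sets, called blocks. If $r_i\le1$, it consists of a single block.

Otherwise write $r=r_i$ and $M=(k!)^2$, and choose $\lambda\in[M]$ congruent to $n-r+1$ modulo $M$. Since $(n-r+1)\binom{n-s}{r-1-s}=(r-s)\binom{n-s}{r-s}$, (D1) applies. Let $J$ be the complement of the $r$-graph it provides. For $s<r$, every $s$-set has degree
\[
\frac{n-r+1-\lambda}{r-s}\binom{n-s}{r-1-s}
\]
in $J$, and this is a multiple of $k!$. Let $\mathcal B_i$ be the edge set of $J$ if $i=0$, and otherwise the family of vertex sets of the cliques given by (D2) with $b=b_i$. Then $\mathcal B_i$ is an $(r-1)$-design. Any two blocks share at most $r-1$ vertices, so their union has at least $2b_i-r+1=k+1$ elements.

Let $G_i$ consist of the $k$-sets that contain a block of $\mathcal B_i$. Each edge contains exactly one block. The $k$-graph $G_0$ is neither empty nor complete. For $i\ge1$, the $k$-graph $G_i$ is nonempty and has $O(n^{k-1})$ edges.

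Now let $i<j$. Since $1\le b_j\le r_i-1$, the family $\mathcal B_i$ is an $s$-design for all $s\le b_j$. By inclusion--exclusion, the number of its blocks meeting a $b_j$-set $S$ in a prescribed number of vertices does not depend on $S$. So all $b_j$-sets have the same degree in $G_i$. Therefore
\[
|E(\pi G_j)\cap E(G_i)|=\sum_{B\in\mathcal B_j}\deg_{G_i}(\pi B)
\]
does not depend on $\pi$. It equals its mean, and $\on{disc}(G_i,G_j)=0$.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:main} and~\ref{thm:patterns}}
Suppose that one of these statements fails for collections of $m$ hypergraphs. Then there are counterexamples whose orders tend to infinity and whose pairwise discrepancies are $o(n^{(k+1)/2})$. In the case of Theorem~\ref{thm:main} they can be taken $(t,o(1))$-rational. Passing to a subsequence, we obtain convergent sequences $\mathbf G_1,\dots,\mathbf G_m$. By Lemma~\ref{lem:disjoint}, the sets $L_i=L(\mathbf G_i)\subseteq[k]$ are nonempty and pairwise disjoint. It remains to bound $m$.

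\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $w_i=\max_{r\in L_i}w(r)$, and put $\lambda=\log(2kt)$ and $a=6\log k\log t$. Propositions~\ref{prop:find} and~\ref{prop:key}(i) give
\[
w_i\le6\lambda|L_i|+a.
\]
At most $2z+1$ levels $r\in[k]$ satisfy $w(r)\le z$. So at most $4a+1$ indices $i$ have $w_i\le2a$.

Every other index has $|L_i|\ge w_i/(12\lambda)$. For a given $j\ge0$, the sets $L_i$ with $2^j\le w_i<2^{j+1}$ lie in a common set of fewer than $2^{j+2}$ levels. Hence at most $48\lambda$ of the remaining indices fall in this range. As $w_i\le k/2$, at most $\log k$ values of $j$ occur. Altogether
\[
m\le24\log k\log t+1+48\lambda\log k\le72\log k\log(2kt).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:patterns}]
Passing to a further subsequence, we may assume that all terms of $\mathbf G_i$ are described by the same function $f_i$ of the type. It is nonconstant because the densities are moderate.

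(i) A set $S$ of type $x$ has $d(S)=u_{f_i}(x)+o(1)$, and every type of size $r$ occurs for a positive proportion of the $r$-sets. Hence $L_i=L(u_{f_i})$. If $k\ge k_0$, then Proposition~\ref{prop:equal} and disjointness give $m\le1/\eps+\Gamma$. Otherwise $m\le k<k_0$. Both bounds depend only on $t$.

(ii) We may also assume that the proportion of vertices in the first part of $\mathbf G_i$ tends to a limit $\mu_i$. This limit lies in $(0,1)$, since otherwise the density would tend to $0$ or $1$. Regard $f_i$ as a symmetric Boolean function of $k$ variables. A set $S$ of type $x$ has $d(S)=u_{f_i,\mu_i}(x)+o(1)$. By \eqref{eq:twopart}, $L_i$ is the set of $r\in[k]$ at which the $\mu_i$-biased coefficient of $f_i$ is nonzero. Theorem~\ref{thm:uncertainty} shows that $|L_i|\ge c_0k$ or $L_i=\{k\}$. Hence $m\le1/c_0+1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BS11} B. Bollob\'as and A. Scott, Intersections of graphs, \emph{J. Graph Theory} 66 (2011), 261--282.

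\bibitem{BS15} B. Bollob\'as and A. Scott, Intersections of hypergraphs, \emph{J. Combin. Theory Ser. B} 110 (2015), 180--208.

\bibitem{Del73} P. Delsarte, An algebraic approach to the association schemes of coding theory, \emph{Philips Res. Rep. Suppl.} 10 (1973).

\bibitem{Erd64} P. Erd\H{o}s, On extremal problems of graphs and generalized graphs, \emph{Israel J. Math.} 2 (1964), 183--190.

\bibitem{ES83} P. Erd\H{o}s and M. Simonovits, Supersaturated graphs and hypergraphs, \emph{Combinatorica} 3 (1983), 181--192.

\bibitem{ES71} P. Erd\H{o}s and J. Spencer, Imbalances in $k$-colorations, \emph{Networks} 1 (1971/72), 379--385.

\bibitem{GR97} J. von zur Gathen and J. R. Roche, Polynomials with two values, \emph{Combinatorica} 17 (1997), 345--362.

\bibitem{GKLO23} S. Glock, D. K\"uhn, A. Lo and D. Osthus, The existence of designs via iterative absorption: hypergraph $F$-designs for arbitrary $F$, \emph{Mem. Amer. Math. Soc.} 284 (2023).

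\bibitem{GRS90} R. L. Graham, B. L. Rothschild and J. H. Spencer, \emph{Ramsey Theory}, 2nd ed., Wiley, 1990.

\bibitem{KS20} J. Kari and M. Szabados, An algebraic geometric approach to Nivat's conjecture, \emph{Inform. and Comput.} 271 (2020), 104481.

\bibitem{Kee14} P. Keevash, The existence of designs, arXiv:1401.3665.

\bibitem{KMM05} M. N. Kolountzakis, E. Markakis and A. Mehta, Learning symmetric $k$-juntas in time $n^{o(k)}$, arXiv:math/0504246.

\bibitem{LS96} Y. N. Lakshman and B. D. Saunders, Sparse shifts for univariate polynomials, \emph{Appl. Algebra Engrg. Comm. Comput.} 7 (1996), 351--364.

\bibitem{LTY25} D. Luong-Le, T. Tran and D. Yang, Relative discrepancy of hypergraphs, arXiv:2506.23264.

\bibitem{May16} J. Maynard, Dense clusters of primes in subsets, \emph{Compos. Math.} 152 (2016), 1517--1554.

\bibitem{ST14} A. Shpilka and A. Tal, On the minimal Fourier degree of symmetric Boolean functions, \emph{Combinatorica} 34 (2014), 359--377.

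\bibitem{SW26} X. Sun and C. Wang, Degree lower bounds for symmetric Boolean functions: breaking the prime-gap barrier, arXiv:2611.26446.

\end{thebibliography}

\appendix
\section{A divisibility estimate}

\begin{lemma}\label{lem:delta}
Let $0\le r\le k$, let $\Lambda\subseteq\{0,\dots,k\}\setminus\{r\}$ have $\ell\ge1$ elements, and put $\Delta=\prod_{s\in\Lambda}(r-s)$. Then $|\Delta|\ge(\ell/2e)^\ell$, and $v_p(\Delta)\le\ell\log(4k/\ell)$ for every prime $p$.
\end{lemma}

\begin{proof}
If $i$ elements of $\Lambda$ lie below $r$, then $|\Delta|\ge i!\,(\ell-i)!\ge\ell!/2^\ell\ge(\ell/2e)^\ell$.

For each $j\ge1$, the number of $s\in\Lambda$ with $p^j\mid r-s$ is at most $\min\{\ell,k/p^j\}$. Taking $A=\lceil\log(k/\ell)\rceil\ge0$, we get
\[
v_p(\Delta)\le\ell A+\sum_{j>A}\frac k{2^j}\le\ell(A+1)\le\ell\log(4k/\ell).\qedhere
\]
\end{proof}

\end{document}
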